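# Nonzero D-solutions of the stationary Navier–Stokes equations in $\mathbb R^3$ with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Liouville property fails for the stationary Navier–Stokes equations in $\mathbb R^3$ with variable, uniformly elliptic viscosity. There is a nonzero solution with zero force and finite Dirichlet integral that vanishes at infinity. The viscosity can be a smooth symmetric tensor or a bounded measurable scalar. For the classical constant-viscosity equations we obtain smooth D-solutions, with force in $\dot H^{-1}$, that violate the energy inequality.

## 1. Introduction

Let $Eu=\frac12(\nabla u+\nabla u^T)$, and consider
$$-\operatorname{div}(\mathbb A\,Eu)+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{in }\mathbb R^3. \tag{1.1}$$
The viscosity $\mathbb A(x)$ acts linearly on symmetric matrices $X$, and for some constant $\Lambda$,
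$$\mathbb AX:X\ge\Lambda^{-1}|X|^2,\qquad |\mathbb AX|\le\Lambda|X|. \tag{1.2}$$
A *D-solution* is a weak solution with $\nabla u\in L^2$ and $u\in L^6$.

For constant viscosity and $f\in\dot H^{-1}$, Leray's method gives a D-solution satisfying the energy inequality [1, 2]. Kohr, Mikhailov and Wendland [3] proved existence for $L^\infty$ viscosity tensors, with $\|\nabla u\|_2\le C\|f\|_{\dot H^{-1}}$ and $p\in L^2_{\rm loc}$. They proved small-data uniqueness in bounded domains.

Whether *every* D-solution in $\mathbb R^3$ obeys such a bound is the basic remaining question. For $f=0$ it is the Liouville problem: must $u$ vanish? For constant viscosity this is a well-known open problem [2, Remark X.9.4], [4, Conjecture 2.5].

**Previous results.** For constant viscosity, $u=0$ is known under extra hypotheses:

- $u\in L^{9/2}$ (Galdi [2]), with refinements by Chae–Wolf [5], Seregin–Wang [6] and Tsai [7];
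- a critical bound for the vorticity on annuli (Llerena [8]);
- conditions on the head pressure, going back to Chae (see [9, 10] for recent versions).

Galdi's cutoff argument works for every tensor satisfying (1.2), since then $p\in L^2+L^{9/4}$. In the other direction, nonzero stationary distributional solutions in $L^2(\mathbb R^3)$ were recently constructed [11], but they lie outside the Dirichlet class.

To my knowledge, no nonzero D-solution with $f=0$ was known for any viscosity satisfying (1.2). Nor was any D-solution in $\mathbb R^3$ known to violate the energy equality.

**Theorem 1.** *Let $\frac12<\alpha<\frac59$. There are a smooth self-adjoint tensor $\mathbb A$ satisfying (1.2) and a smooth solution $(u,p)$ of (1.1) with $f=0$ such that*
$$0<\int_{\mathbb R^3}|\nabla u|^2<\infty,\qquad |u|\le C(1+|x|)^{-\alpha},\qquad |p|\le C(1+|x|)^{-2\alpha}.$$
*Moreover, $p+c\notin L^2$ for every constant $c$.*

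**Theorem 2.** *For the same $\alpha$, there is a measurable scalar $\mu$, with $\mu,\mu^{-1}\in L^\infty$ and $\mu>0$, such that*
$$-\operatorname{div}(2\mu Eu)+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0$$
*has a nonzero continuous D-solution with $|u|\le C(1+|x|)^{-\alpha}$.*

**Corollary 3** (constant viscosity). *For every real $\kappa\ne1$ there are $\mathbb F\in C^\infty\cap L^2(\mathbb R^3)$ and a smooth nonzero D-solution of $-\Delta u+u\cdot\nabla u+\nabla p=\operatorname{div}\mathbb F$ such that*
$$\langle\operatorname{div}\mathbb F,u\rangle=\kappa\int|\nabla u|^2 .$$

The problem with constant viscosity *and* zero force is not settled here, and our ratio $\Lambda$ is large. The theorems show that a positive answer cannot follow from any argument that uses only the ellipticity of the viscous term.

**Outline.** Section 3 constructs a discretely self-similar Euler flow of size $|x|^{-\alpha}$, generated by infinitely many stationary vortex rings. It flows outward along a plane. Section 5 adds a thin wake along this plane. The wake carries a deficit of head pressure outward, and hence carries energy inward from infinity. Sections 4 and 6 use divergence-free stresses to distribute this energy so that the dissipation is positive everywhere. As in De Giorgi's example [12], the coefficients are then read off from the solution. Section 7 makes them scalar by convex integration.

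## 2. Axisymmetric notation

Let $(\rho,\theta,z)$ be cylindrical coordinates, $r=|x|$, and $\Pi=\{(\rho,z):\rho>0\}$. We identify axisymmetric sets with their sections in $\Pi$. Put
$$u[\psi,\Gamma]=\rho^{-1}(\psi_ze_\rho+\Gamma e_\theta-\psi_\rho e_z),\qquad \mathcal L=\partial_\rho^2-\rho^{-1}\partial_\rho+\partial_z^2 .$$
This field is divergence free. Its vorticity is $\omega=\rho^{-1}(-\Gamma_ze_\rho+\mathcal L\psi\,e_\theta+\Gamma_\rho e_z)$, and
$$u\cdot\nabla u-\nabla\tfrac{|u|^2}2=\omega\times u=-\rho^{-2}(\mathcal L\psi\,\nabla\psi+\Gamma\nabla\Gamma)+\rho^{-1}(u\cdot\nabla\Gamma)e_\theta. \tag{2.1}$$
Thus $u$ solves the Euler equations, with $\omega\times u=\nabla\mathcal F(\psi)$, wherever
$$\Gamma=\gamma(\psi),\qquad -\mathcal L\psi=\rho^2\mathcal F'(\psi)+\gamma\gamma'(\psi). \tag{2.2}$$

All stress tensors are symmetric. For an axisymmetric stress,
$$\begin{aligned}(\operatorname{div}\sigma)_\rho&=\rho^{-1}\partial_\rho(\rho\sigma_{\rho\rho})+\partial_z\sigma_{\rho z}-\rho^{-1}\sigma_{\theta\theta},\\ (\operatorname{div}\sigma)_z&=\rho^{-1}\partial_\rho(\rho\sigma_{\rho z})+\partial_z\sigma_{zz},\\ (\operatorname{div}\sigma)_\theta&=\rho^{-2}\partial_\rho(\rho^2\sigma_{\rho\theta})+\partial_z\sigma_{\theta z}.\end{aligned} \tag{2.3}$$

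We have $\mathcal L(\rho^2\phi)=\rho^2\Delta_{\mathbb R^5}\phi$, where $\rho$ is the radial variable of $\mathbb R^4$. Let $G(x,x')$ be the Green function of $-\rho^{-1}\mathcal L$ in $\Pi$. Then $G/(\rho\rho')^2$ is a multiple of a spherical average of the Newtonian kernel of $\mathbb R^5$. Off the diagonal it is smooth up to the axis, and its $j$-th derivatives are $O(|x-x'|^{-3-j})$. It equals $\frac14|x-x'|^{-3}$ when $\rho\rho'=0$.

Near the diagonal, with $\varsigma=|x-x'|^2/(\rho\rho')$,
$$G=\frac{\sqrt{\rho\rho'}}{2\pi}\Big(\tfrac12\log\tfrac1\varsigma+\log8-2+O(\varsigma\log\varsigma)\Big). \tag{2.4}$$
This expansion may be differentiated; see [13, §2].

## 3. A self-similar Euler flow

We shall choose $q>1$, points $x_1,x_2\in\Pi$, and a small $\varepsilon>0$. The *cores of generation $k\in\mathbb Z$* are the two discs $q^k\overline B(x_i,3\varepsilon)$ and their mirror images in $z=0$. Their union is $\mathcal D_k$. The *box* of a core is the concentric open square of half-side $4\varepsilon q^k$. For a stream function $\psi$, put
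$$\psi^{\rm in}=-\sum_{k<0}\int_{\mathcal D_k}G(\cdot,x')\,\frac{\mathcal L\psi(x')}{\rho'}\,d\rho'dz'.$$

**Proposition 3.1.** *Let $0<\alpha<1$. There is a smooth Euler flow $v=u[\psi_0,\Gamma_0]$ on $\mathbb R^3\setminus\{0\}$ with the following properties.*

(a) *$v(qx)=q^{-\alpha}v(x)$. The function $\psi_0$ is odd in $z$, and $\Gamma_0$ is even.*

(b) *$V(\rho):=v_\rho(\rho,0)>0$.*

(c) *The vorticity and $\Gamma_0$ are supported in the interiors of the cores, and (2.2) holds on each core. Different boxes have disjoint ranges of $z$. Cores with $k<0$ lie in $\{r<q^{-1/3}\}$, and the others lie in $\{r>q^{-1/4}\}$.*

(d) *Let $v^\flat=u[\psi_0-\psi_0^{\rm in},\Gamma_0\mathbf 1_{\{r>q^{-1/4}\}}]$, which is smooth on $\mathbb R^3$. The following holds for $\mathsf v=v$ in every box, and for $\mathsf v=v^\flat$ in every box with $k\ge0$. The strain $E=E\mathsf v$ does not vanish. The set $\{\mathsf v_\rho=0\}$ is a smooth graph over $\rho$ that crosses the box within $\varepsilon q^k$ of its horizontal midline. At the midpoint of this graph, $E_{\rho\theta}\ne0$ and $E_{\theta z}=0$.*

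*Proof.* We first balance infinitely thin rings and then give them smooth cores. Desingularization of a single ring is classical; see [14, 15].

**Step 1: thin rings.** Write $q=e^d$, and set
$$x_1=(a,1),\quad x_2=q^t(a,1),\qquad \kappa_1=1,\quad \kappa_2=-\lambda q^{t(1-\alpha)},$$
$$\mathbb G(x,x')=\sum_{k\in\mathbb Z}q^{k(1-\alpha)}\big[G(x,q^kx')-G(x,q^k\bar x')\big],$$
where the bar denotes reflection in $z=0$. The series converges by the bounds on $G$. Since $G$ is homogeneous of degree one, $\mathbb G(qx,x')=q^{2-\alpha}\mathbb G(x,x')$.

Let $\Psi_*=\sum_j\kappa_j\mathbb G(\cdot,x_j)$. Let $Z_i$ be the $z$-derivative of $\Psi_*-\kappa_iG(\cdot,x_i)$ at $x_i$. It measures the vertical force on the $i$-th ring. Define
$$\mathsf k_1(s)=\frac{\operatorname{sgn}(s)\,e^{(1-\alpha)s}}{(2\sinh\frac s2)^4},\qquad \mathsf k_2(s)=\frac{e^{(1-\alpha)s}}{(2\cosh\frac s2)^4},\qquad S(t)=\sum_{k\in\mathbb Z}(\mathsf k_1+\mathsf k_2)((k+t)d),$$
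with $\mathsf k_1(0)=0$. The value of $G/(\rho\rho')^2$ on the axis gives, as $a\to0$,
$$a^{-4}Z_1\to\tfrac34\big(S(0)-\lambda S(t)\big),\qquad a^{-4}Z_2\to\tfrac34q^{t(1-\alpha)}\big(S(1-t)-\lambda S(0)\big).$$
The convergence is locally uniform in $\lambda$ and $t\in(0,1)$.

The function $\mathsf k_2$ contributes $O(1/d)$ to $S$. The function $\mathsf k_1$ decreases on each open half-line. For $s>0$, the sum $\mathsf k_1(s)+\mathsf k_1(-s)$ is $O(s^{-3})$, and it is asymptotic to $2(1-\alpha)s^{-3}$ as $s\to0$. Hence, as $d\to0$,
$$d^3S(0)\to2(1-\alpha)\sum_{k\ge1}k^{-3},\qquad d^3S(\tfrac12)\to14(1-\alpha)\sum_{k\ge1}k^{-3}.$$
Fix $d$ so small that $q^2<2$ and $S(t)>2S(0)>0$ for all $0<t\le\frac12$.

Since $S(1-t)\to-\infty$ as $t\downarrow0$, we can choose $t_0\in(0,\frac12)$ with $S(1-t_0)<0$. Choose $\lambda_0>0$ with $\lambda_0\max_{[t_0,1/2]}S<S(0)$. For small $a$, on the sides of the rectangle $\mathcal R=[\lambda_0,\frac12]\times[t_0,\frac12]$,
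$$Z_1>0\ \ (\lambda=\lambda_0),\quad Z_1<0\ \ (\lambda=\tfrac12),\quad Z_2<0\ \ (t=t_0),\quad Z_2>0\ \ (t=\tfrac12). \tag{3.1}$$

Next put $\mathsf p(z)=z^{4-\alpha}(\rho^2+z^2)^{-5/2}$. As $a\to0$,
$$(a\rho)^{-2}\partial_z\Psi_*(\rho,0)\to\tfrac32\sum_k\big[\mathsf p(q^k)-\lambda\,\mathsf p(q^{k+t})\big].$$
Every term is positive, because $\mathsf p(q^tz)\le q^2\mathsf p(z)$. Fix $a$ so small that (3.1) holds and $\partial_z\Psi_*(\rho,0)>0$ throughout $\mathcal R$. By self-similarity, the latter need only be checked for $1\le\rho\le q$. We also require $\sqrt{1+a^2}<q^{1/6}$.

**Step 2: smooth cores.** Let $\mathcal N$ be convolution with $-\frac1{2\pi}\log|y|$ on $\mathbb R^2$. Fix a smooth radial $\varpi\ge0$ of integral one, supported in $|y|<1$ and equal to a positive constant near $0$. Put $U_0=\mathcal N\varpi$. Then $U_0'(|y|)/|y|<0$, and $\varpi=f_*(U_0)$ for a smooth $f_*$ vanishing on $(-\infty,0]$.

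Fix a smooth nondecreasing $\gamma_*$ that equals $0$ below $U_0(5/2)$ and $1$ above $U_0(2)$. Put $g_*=\gamma_*\gamma_*'$.

Let $D=\{|y|\le6\}$. The unknowns are $U_i\in C^1(D)$ and $b_i\in\mathbb R^2$, for $i=1,2$. Write $\rho_i$ for the first coordinate of $x_i$. With $\rho=\rho_i+\varepsilon y_1$, set
$$\xi_i=\frac\rho{\rho_i}f_*(U_i)+\Big(b_{i1}\frac{\rho^2-\rho_i^2}{2\varepsilon\rho}+b_{i2}y_2\Big)g_*(U_i),$$
$$\Psi(x)=\sum_j\kappa_j\int_D\mathbb G(x,x_j+\varepsilon y)\,\xi_j(y)\,dy .$$
We solve
$$U_i(y)=U_0(0)+\frac{\Psi(x_i+\varepsilon y)-\Psi(x_i)}{\kappa_i\rho_i},\qquad\nabla U_i(0)=0. \tag{3.2}$$
By (2.4), the gradient of the right side of the first equation is
$$\nabla\mathcal N\xi_i+\frac{\varepsilon|\log\varepsilon|}{4\pi\rho_i}\Big(\int\xi_i,\ 0\Big)+O(\varepsilon\|\xi\|_\infty), \tag{3.3}$$
uniformly on $\mathcal R$, and the remainder is linear in $\xi$. So the system and its derivative in $(U,b)$ extend continuously to $\varepsilon=0$. There it decouples and has the solution $(U_i,b_i)=(U_0,0)$.

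The linearization at this solution is a compact perturbation of the identity. An element $(\phi,b)$ of its kernel extends to a solution of
$$-\Delta\phi=f_*'(U_0)\phi+(b\cdot y)g_*(U_0)\ \text{ in }\mathbb R^2,\qquad\phi(0)=0,\quad\nabla\phi(0)=0,$$
with $\phi=O(\log|y|)$ and $\nabla\phi=O(1/|y|)$ at infinity. Testing with $\partial_jU_0$, which solves the homogeneous equation, gives $b_j\int\gamma_*(U_0)^2=0$. Thus $b=0$.

The angular modes $0$ and $\pm1$ of $\phi$ now vanish, by the conditions at the origin. For a mode $\phi_l$ with $|l|\ge2$, the ratio $R=\phi_l/U_0'$ tends to zero at $0$ and at $\infty$. It satisfies
$$\big(|y|\,U_0'^2R'\big)'=(l^2-1)\,U_0'^2R/|y|,$$
so it vanishes by the maximum principle.

The implicit function theorem therefore solves (3.2) for small $\varepsilon$, continuously in $(\lambda,t)\in\mathcal R$. As $\varepsilon\to0$, we have $(U_i,b_i)\to(U_0,0)$ uniformly on $\mathcal R$. By elliptic regularity, $U_i$ is smooth and converges in $C^2$ inside $D$. Also $\xi_i$ is supported in $|y|<3$, and $\int\xi_i\to1$.

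**Step 3: the multipliers.** Put $I_i=\frac12\int\gamma_*(U_i)^2$, which has a positive limit. Integration by parts gives $\int\xi_i\partial_2U_i=-b_{i2}I_i$. We can also compute this integral from (3.2). The self-interaction vanishes, since $\partial_zG(x,x')$ is antisymmetric in $(x,x')$. Therefore
$$-b_{i2}I_i=\frac\varepsilon{\kappa_i\rho_i}\big(Z_i+o(1)\big).$$
By (3.1) and the Poincaré–Miranda theorem, we can choose $(\lambda,t)$ so that $b_{12}=b_{22}=0$.

Computing $\int\xi_i\partial_1U_i$ in the same two ways, and using (3.3), gives
$$-b_{i1}\big(I_i+O(\varepsilon)\big)+O(\varepsilon)=\frac{\varepsilon|\log\varepsilon|}{4\pi\rho_i}(1+o(1)).$$
Hence $b_{i1}<0$ for small $\varepsilon$. Put $\psi_0=\Psi$, and on the $i$-th core put
$$\Gamma_0=\Big(\frac{-b_{i1}\kappa_i^2\rho_i^3}{2\varepsilon^3}\Big)^{1/2}\gamma_*(U_i).$$
There $\psi_0=\text{const}+\kappa_i\rho_iU_i$ and $-\mathcal L\psi_0=\kappa_i\varepsilon^{-2}\rho\,\xi_i$, so (2.2) holds. Extend $\Gamma_0$ by reflection and scaling, and by zero outside the cores. This proves (a) and (c). Property (b) follows from Step 1 for small $\varepsilon$.

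It remains to prove (d). In every relevant box, the rescaled stream functions of $v$ and $v^\flat$ tend to $U_0$ in $C^2$, modulo constants and uniformly in $k$. Since $\partial_2U_0=y_2U_0'(|y|)/|y|$, the statement about the graph follows. For $|y|\le\frac32$, $\Gamma_0$ is a nonzero constant, so $E_{\rho\theta}=-\Gamma_0/\rho^2\neq0$ and $E_{\theta z}=0$. In the rest of the box the trace-free Hessian of $U_0$ is nonzero, so $E\ne0$. ∎

## 4. Moving dissipation with divergence-free stresses

Let $\delta>0$ be small; it will be fixed in Lemma 6.1 in terms of $v$ and the exponents alone. For $r\ge1$ we have $|\nabla^j(v-v^\flat)|\le C_jr^{-3-j}$. So we can choose $\rho_*\ge2$ with
$$|Ev^\flat-Ev|\le\delta r^{-1-\alpha}\qquad(r\ge\rho_*).$$
Put
$$\Sigma=\{|z|\le\delta\rho,\ \rho\ge\rho_*\},\qquad \mathcal S=\{|z|<\delta\rho/2,\ \rho>2\rho_*\}.$$
For small $\delta$, the sector $\{|z|\le\delta\rho\}$ meets no core, and $v^\flat_\rho\ge c\rho^{-\alpha}$ on $\Sigma$.

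The next proposition produces positive dissipation on the cores, at a cost paid only in $\mathcal S$.

**Proposition 4.1.** *For each $k\ge0$ there are a compact set $K_k\supset\mathcal D_k$ and a smooth axisymmetric stress $T_k$ with the following properties. The constants do not depend on $k$.*

(a) *$K_k\cup\operatorname{supp}T_k\subset\{cq^k\le\rho\le r\le Cq^k\}$, $\operatorname{div}T_k=0$, $|T_k|\le C$, and*
$$T_k:Ev^\flat\ge c\,r^{-1-\alpha}\big(|T_k|+\mathbf 1_{K_k}\big)\quad\text{outside }\mathcal S. \tag{4.1}$$

(b) *Let $F$ be a smooth axisymmetric field supported in $\mathcal D_k$, with $\int F_z\,dx=\int\rho F_\theta\,dx=0$. Then $F=\operatorname{div}\tau$ for a smooth stress $\tau$ supported in $K_k$, and*
$$|\tau|\le C\big(q^k\|F\|_\infty+q^{2k}\|\nabla F\|_\infty\big).$$

For the proof, let $(\mathsf v,\mathsf S)$ be either $(v,\{|z|<\delta\rho/2\})$ or $(v^\flat,\mathcal S)$. Write $E=E\mathsf v$.

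A *relay* is a smooth axisymmetric divergence-free stress $T$, compactly supported in $\Pi$, such that $T:E\ge c|T|$ outside $\mathsf S$ for some $c>0$. A point is *supplied* if it lies in $\mathsf S$ or some relay is nonzero there. The supplied set is open. For each compact supplied set $K$, a finite sum of relays gives a relay with
$$T:E\ge c(|T|+\mathbf 1_K)\quad\text{outside }\mathsf S. \tag{4.2}$$

For a symmetric tensor field $\mathsf M$, the stress
$$(\operatorname{inc}\mathsf M)_{ij}=\epsilon_{ikl}\epsilon_{jmp}\partial_k\partial_m\mathsf M_{lp}$$
is divergence free. Let $\mathsf M_n$ be the result of replacing $\partial$ by a unit vector $n$. Every symmetric matrix annihilating $n$ has the form $\mathsf M_n$.

The following lemma is modelled on the barrier in Hopf's lemma.

**Lemma 4.2.** *Let $B\subset\Pi$ be a supplied open disc, and let $x_0\in\partial B\cap\Pi$ have normal $n$. If the quadratic form $E(x_0)$ is nonzero on $n^\perp\subset\mathbb R^3$, then $x_0$ is supplied.*

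*Proof.* We may assume $x_0\notin\mathsf S$. Shrink $B=B(x_c,R)$ so that $\overline B\setminus\{x_0\}$ is supplied. Choose $\mathsf M$ with constant cylindrical components such that $\mathsf M_n:E>0$ at $x_0$.

Let $\Theta(\ell)=e^{-1/\ell}$ for $\ell>0$, and $\Theta(\ell)=0$ otherwise. Put
$$\ell=R^2+\epsilon-|x-x_c|^2,\qquad T_0=\operatorname{inc}(\Theta(\ell)\mathsf M).$$
As $\ell\downarrow0$, both $\Theta$ and $\Theta'$ are $o(\Theta'')$. So there is a neighbourhood $O$ of $x_0$, independent of small $\epsilon>0$, on which $T_0:E\ge c|T_0|$. Also $T_0(x_0)\ne0$.

For small $\epsilon$, the compact set $\operatorname{supp}T_0\setminus O$ is supplied. Add to $T_0$ a large multiple of the relay (4.2) for this set. The result is a relay that is nonzero at $x_0$. ∎

Since $E_{\theta\theta}=\mathsf v_\rho/\rho$, the lemma applies wherever $\mathsf v_\rho\ne0$. The usual touching-disc argument gives:

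(∗) *A connected open subset of $\{\mathsf v_\rho\neq0\}$ that meets the supplied set is supplied.*

**Lemma 4.3.** *Every core of $\mathsf v$ lies in the component of the supplied set containing $\mathsf S$.*

*Proof.* Outside the cores, $\rho\mathsf v_\rho$ is a nonzero solution of the planar analytic elliptic equation $\mathcal L(\rho\mathsf v_\rho)=0$. Its critical zeros are therefore isolated. By Sard's theorem, $\mathsf v_\rho$ has only simple zeros along almost every horizontal line that misses the cores.

Choose two such lines through the given box, one above its core and one below. Follow either line from $\mathsf S$ toward the box. By (∗), we need only cross finitely many simple zeros.

At such a zero, $\nabla\mathsf v=E$, $E_{\theta\theta}=0$ and $E_{\rho\rho}\ne0$. The meridional block of $E$ is symmetric, trace-free and nonzero, hence invertible. Let $\mathsf t$ be tangent to the zero curve. Then $\mathsf t_z\ne0$ and $e_\rho\cdot E\mathsf t=0$. So $E\mathsf t$ is a nonzero multiple of $e_z$, and $\mathsf t\cdot E\mathsf t\ne0$. Lemma 4.2 lets us cross the curve.

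By (∗), both sides of the graph $\{\mathsf v_\rho=0\}$ in the box are now supplied. Its midpoint is supplied by Lemma 4.2, since $\mathsf t\cdot Ee_\theta\ne0$ there.

Suppose that, moving along the graph from the midpoint, we meet a first unsupplied point $x_0$. Near $x_0$, all unsupplied points lie on a half-curve issuing from $x_0$. So supplied discs touch $x_0$ with an open set of normals. By Lemma 4.2, the form $E(x_0)$ vanishes on $n^\perp$ for all these normals. This forces $E(x_0)=0$, contrary to Proposition 3.1(d). ∎

*Proof of Proposition 4.1.* Fix a generation of cores of $\mathsf v$. By Lemma 4.3, it lies in a smooth connected domain whose closure $K$ is compact and supplied. Take the relay (4.2).

For (b), use Bogovskiĭ's operator on this planar domain [2, §III.3]. It inverts the divergence on functions of mean zero, preserves $C_c^\infty$, and maps $W_0^{1,3}$ boundedly into $W^{2,3}_0\subset C^1$. Solve
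$$\partial_\rho(\rho\tau_{\rho z})+\partial_z(\rho\tau_{zz})=\rho F_z,\qquad \partial_\rho(\rho^2\tau_{\rho\theta})+\partial_z(\rho^2\tau_{\theta z})=\rho^2F_\theta .$$
Put $\tau_{\rho\rho}=0$ and $\tau_{\theta\theta}=\rho(\partial_z\tau_{\rho z}-F_\rho)$. By (2.3), $\operatorname{div}\tau=F$.

Do this once for $v$ and $\mathcal D_0$, and rescale by $q^k$. Since $Ev^\flat-Ev=O(r^{-4})$, this proves the proposition for all large $k$. For the finitely many remaining $k$, apply the construction directly to $v^\flat$. ∎

## 5. The velocity field

### 5.1 A linear lemma

The proof uses Floquet theory and Thomas's argument; see [16].

**Lemma 5.1.** *Let $\mathcal P$ be smooth on $\mathbb R^5\setminus\{0\}$, with $\mathcal P(qx)=q^{-2}\mathcal P(x)$. For all real $b$ outside a discrete set, the following holds. If $|g|\le r^{b-2}$, then $(\Delta+\mathcal P)\phi=g$ has a solution on $\mathbb R^5\setminus\{0\}$ with $|\phi|\le Cr^b$.*

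*Proof.* Put $t=\log r$ and conjugate by $r^b$. The operator becomes
$$\mathcal T_b=(\partial_t+b)(\partial_t+b+3)+\Delta_{S^4}+r^2\mathcal P,$$
whose coefficients have period $d$ in $t$. On $(\mathbb R/d\mathbb Z)\times S^4$ this is an analytic Fredholm family in $b\in\mathbb C$.

Without the last term, its eigenvalues are $(i\xi+b-j)(i\xi+b+j+3)$, with $\xi$ real and $j=0,1,\dots$. For positive half-integers $b$ they have modulus at least $b/2$. So $\mathcal T_b$ is invertible for large half-integers. By the analytic Fredholm theorem, it is invertible outside a discrete set. This set is $2\pi i/d$-periodic, so its real parts also form a discrete set.

For every other real $b$, the Floquet transform shows that $\mathcal T_b:H^2\to L^2$ is invertible on $\mathbb R\times S^4$. For small $\epsilon$, conjugation by $\cosh(\epsilon(t-t_0))$ is a small perturbation, uniformly in $t_0$. So $\mathcal T_b$ is uniformly invertible on the spaces with weight $1/\cosh(\epsilon(t-t_0))$. As sets, these spaces do not depend on $t_0$. Bounded data therefore give a solution that is bounded in $L^2$ on unit sections of the cylinder. Local elliptic estimates finish the proof. ∎

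From now on $\frac12<\alpha<\frac59$. Let $\mathcal P=\rho^2\mathcal F''(\psi_0)+(\gamma\gamma')'(\psi_0)$ on each core, and $\mathcal P=0$ elsewhere. Fix $\beta>0$ such that Lemma 5.1 applies with $b=2\alpha+2\beta-2$, and
$$5\alpha+4\beta<3,\qquad 2(2\alpha-1)+2\beta<\tfrac12(1-\beta)(1-\alpha). \tag{5.1}$$
This is possible because $\alpha<\frac59$.

### 5.2 The wake

We use two large parameters: first $M$, then $L$. The notation $o(1)$ now refers to $L\to\infty$, uniformly in $x$. Until $M$ and $L$ are fixed in Section 6, constants are independent of them, provided $L$ is large in terms of $M$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define $P$ by $P(0)=0$ and
$$P'(\rho)=M\chi(\rho/\rho_*)\,\rho^{\beta-1}(1+\rho/L)^{1-2\alpha-\beta}.$$
Put
$$Q=\chi(\rho/L)P,\qquad J=P-Q,\qquad m=\frac{P'}{\rho V},\qquad \nu=ML^{2\alpha+\beta-1}.$$
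Here $2\pi P$ represents the inward energy flux. The wake will carry the part $Q$, and a stress will carry the part $J$.

We have $|Q^{(j)}|\le C_jML^\beta\rho^{-j}$. With constants independent also of $\delta$ and $\rho_*$,
$$\begin{gathered}|J|/\rho+|J'|+|Q'|+\rho|Q''|\le CP',\\ m\asymp M\min(\rho,L)^{2\alpha+\beta-1}\rho^{-1-\alpha}\qquad(\rho\ge2\rho_*).\end{gathered} \tag{5.2}$$
The first line uses $P\le C\rho P'$ for $\rho\le2L$, which follows from the monotonicity of $\chi$.

Set $h=(\nu\rho^{\alpha-1})^{1/2}$ and $N=(\rho/L)^{2\alpha-1}$. Then $Nh^2=ML^\beta\rho^{3\alpha-2}$. For $\rho\ge L$ we have $m\asymp\nu\rho^{-1-\alpha}=h^2\rho^{-2\alpha}$. By (5.1),
$$\sup_{\rho\ge L/4}N^2h^{1-\beta}(\rho/L)^{2\beta}=o(1). \tag{5.3}$$

Define
$$\vartheta(\rho)=\nu\int_0^\rho t^2V(t)\,dt,\qquad H=\frac{\rho V}{\sqrt{4\pi\vartheta}}\,e^{-(\rho Vz)^2/4\vartheta},\qquad W=-\frac{QH}{\rho V^2}.$$
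Then $\int H\,dz=1$. The function $VW$ is $-Q$ times the heat kernel in the variables $(\vartheta,\rho Vz)$. Therefore
$$(VW)_\rho-\frac{(\rho V)'}\rho\,zW_z=\nu W_{zz}-\frac{Q'}{\rho V}H, \tag{5.4}$$
$$|\partial_\rho^i\partial_z^jW|\le C_{ij}\,Nh\,\rho^{-\alpha-i}(h\rho)^{-j}e^{-cz^2/(h\rho)^2}. \tag{5.5}$$

Let $\zeta$ be an even cutoff function of $z/(\delta\rho)$, equal to $1$ for $|z|\le\delta\rho/8$ and to $0$ for $|z|\ge\delta\rho/4$. Put
$$s=\zeta W_z,\qquad\psi_w=\zeta\rho\int_0^zW\,dz',\qquad g=\rho s-\mathcal L\psi_w .$$
These are supported in the *wake region* $\{\rho\ge L,\ |z|\le\delta\rho/4\}\subset\mathcal S$. The leading term of $\partial_z^2\psi_w$ cancels $\rho s$. So (5.5) gives
$$|g|+h\rho|\nabla g|\le CNh^2\rho^{-\alpha}\le CML^{-\beta}r^{2\alpha+2\beta-2}.$$

Apply Lemma 5.1 to $g/\rho^2$ and average over the symmetries. We obtain a smooth $\psi_1$, odd in $z$, with
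$$(\mathcal L+\mathcal P)\psi_1=g,\qquad|\psi_1|\le CML^{-\beta}\rho^2r^{2\alpha+2\beta-2}.$$
Put $\Gamma_1=\gamma'(\psi_0)\psi_1$ on the cores, $\Gamma_1=0$ elsewhere, and $u_1=u[\psi_1,\Gamma_1]$. Interior estimates give
$$|\nabla^ju_1|\le C_jML^{-\beta}r^{2\alpha+2\beta-2-j}. \tag{5.6}$$
This holds everywhere for $j=0$, and for all $j$ outside $\{\rho\ge L/2,\ |z|\le\delta\rho/2\}$. Inside that set, interpolate the two bounds for $g$ and use the $C^{2,\beta}$ Schauder estimate. The result is
$$|u_1|+\rho|\nabla u_1|\le CNh^{2-\beta}(\rho/L)^{2\beta}\rho^{-\alpha}. \tag{5.7}$$

Now remove the cores of negative generation:
$$u=u\big[\psi_0-\psi_0^{\rm in}+\psi_1-\psi_1^{\rm in}+\psi_w,\ \Gamma\big],\qquad\Gamma=(\Gamma_0+\Gamma_1)\mathbf 1_{\{r>q^{-1/4}\}}.$$
The function $(\psi_1-\psi_1^{\rm in})/\rho^2$ is harmonic in a punctured ball of $\mathbb R^5$. It is $O(ML^{-\beta}r^{2\alpha+2\beta-2})$, so its singularity is removable. Thus $u$ is smooth on $\mathbb R^3$.

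For $r\ge q^{-1/4}$, the removed field $u^{\rm in}=u[\psi_0^{\rm in}+\psi_1^{\rm in},0]$ is irrotational, and $|\nabla^ju^{\rm in}|\le C_jr^{-3-j}$. From (5.3) and (5.5)–(5.7),
$$\begin{gathered}|u-v^\flat|=o(1)(1+r)^{-\alpha},\\ |\nabla u-\nabla v^\flat-s\,e_\rho\otimes e_z|=o(1)(1+r)^{-1-\alpha}.\end{gathered} \tag{5.8}$$
Also
$$\int s^2dx\le C\int_L^\infty N^2h\,\rho^{-2\alpha}d\rho<\infty .$$
Since $\alpha>\frac12$, we conclude that $0<\int|\nabla u|^2<\infty$ and $|u|\le C(1+r)^{-\alpha}$.

### 5.3 The inertial force

The vorticity $\omega$ of $u$ is supported in the cores with $k\ge0$ and in the wake region. In the latter, $\omega=se_\theta$.

**On the cores.** Here $u=v+u_1-u^{\rm in}$, and $(\psi_1,\Gamma_1)$ solves the linearization of (2.2). Normalize $\mathcal F$ so that $\mathcal F(\psi_0)$ vanishes near the boundary of each core. Since (2.1) is quadratic, on $\mathcal D_k$ we have
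$$\omega\times u=\nabla\big(\mathcal F(\psi_0)+\mathcal F'(\psi_0)\psi_1\big)+F_k,\qquad F_k=\operatorname{curl}u_1\times u_1-\omega\times u^{\rm in}.$$
By (5.6) and (5.1),
$$|F_k|+r|\nabla F_k|\le C(r^{4\alpha+4\beta-5}+r^{-4-\alpha})\le Cr^{-2-\alpha}.$$
The component $(F_k)_z$ is odd in $z$, and $\rho(F_k)_\theta=\operatorname{div}(\Gamma u)$ on $\mathcal D_k$. So Proposition 4.1(b) applies and gives
$$F_k=\operatorname{div}\tau_k,\qquad|\tau_k|\le Cr^{-1-\alpha}\mathbf 1_{K_k}. \tag{5.9}$$

**In the wake.** Put
$$F=s(u_ze_\rho-u_\rho e_z)+\nabla\big(\zeta(VW+\tfrac12W^2)\big).$$
Then $F_\rho$ is even in $z$ and $F_z$ is odd. We claim that
$$F=\Big(\nu s_z-\frac{Q'}{\rho V}\zeta H\Big)e_\rho+F^e,\qquad\int\big(|F^e|+\rho|\partial_\rho F^e_\rho|\big)dz=o(1)\,m. \tag{5.10}$$

Write $u_\rho=V+W+R_1$ and $u_z=-z(\rho V)'/\rho+R_2$. For $|z|<\delta\rho/8$, identity (5.4) gives
$$F^e=(W_zR_2+WW_\rho)e_\rho-W_zR_1e_z .$$
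In this region,
$$|R_1|+|R_2|+\rho|\partial_\rho R_2|\le C\rho^{-\alpha}\big(z^2/\rho^2+Nh^{2-\beta}(\rho/L)^{2\beta}\big).$$
Indeed, $v$ contributes the first term, by parity and Taylor's formula. The contribution of $\psi_w$ is $O(Nh^2\rho^{-\alpha})$. That of $u_1$ is bounded by (5.7). That of $u^{\rm in}$ is $O(\rho^{-3})$, and $\rho^{-3}\le h^2\rho^{-\alpha}$.

By (5.5), this region contributes at most
$$CN^2h^{3-\beta}(\rho/L)^{2\beta}\rho^{-2\alpha}$$
to the integral in (5.10). By (5.3), this is $o(1)m$. For $|z|\ge\delta\rho/8$, every term contains a factor $e^{-c/h^2}$, and $N\le C/h$. These terms are also $o(1)m$, which proves (5.10).

Altogether,
$$u\cdot\nabla u+\nabla p=F+\sum_{k\ge0}\operatorname{div}\tau_k, \tag{5.11}$$
where
$$p=-\tfrac12|u|^2+\zeta(VW+\tfrac12W^2)-\sum_{k\ge0}\mathbf 1_{\mathcal D_k}\big(\mathcal F(\psi_0)+\mathcal F'(\psi_0)\psi_1\big).$$
This pressure is smooth and $O((1+r)^{-2\alpha})$. On $\Sigma$ it satisfies $p\le-cr^{-2\alpha}$. As $4\alpha<3$, it is not in $L^2$ modulo constants.

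## 6. The stress and the viscosity

Let $\eta_0$ be a smooth even function of integral one. We take it positive on $(-1,1)$, zero elsewhere, and nonincreasing on $[0,1]$. Put
$$\eta=\eta_0(z/\delta\rho),\qquad w=\eta/(\delta\rho).$$
Then $\int w\,dz=1$ and $w_\rho+(zw/\rho)_z=0$.

**Lemma 6.1.** *If $\delta$ is small and $L$ is large, then $F=\operatorname{div}\sigma^w$ for a smooth stress supported in $\Sigma$. It satisfies $|\sigma^w|\le C(m+\nu|s|)$ and*
$$\sigma^w:Eu\ge\eta\,m\,\rho^{-1-\alpha}+\tfrac12\nu s^2 . \tag{6.1}$$

*Proof.* Let $I(\rho)=\int F_\rho\,dz$. By (5.10), $I=-Q'/(\rho V)+o(1)m$. Put $\sigma^w_{\rho\theta}=\sigma^w_{\theta z}=0$, and
$$\sigma^w_{\rho\rho}=\frac{J}{\rho V}\,w,\qquad\sigma^w_{\theta\theta}=\big((J/V)'-\rho I\big)w,$$
$$\sigma^w_{\rho z}=\frac z\rho\,\sigma^w_{\rho\rho}+\int_0^z(F_\rho-Iw)\,dz',$$
$$\sigma^w_{zz}=\int_z^\infty\big(\rho^{-1}\partial_\rho(\rho\sigma^w_{\rho z})-F_z\big)dz'.$$
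By parity and the definition of $I$, this stress is supported in $\Sigma$. Substitution in (2.3) gives $\operatorname{div}\sigma^w=F$.

In the rest of this proof, $C_0$ and $c_0$ denote constants independent of $\delta$. By (5.2) and (5.10), for large $L$,
$$|\sigma^w_{\rho\rho}|+|\sigma^w_{\theta\theta}|\le C_0\delta^{-1}\eta m,\qquad|\sigma^w_{\rho z}-\nu s|+|\sigma^w_{zz}|\le C_0\eta m. \tag{6.2}$$
Two points in this estimate need comment. First, $\nu s$ contributes $O(\nu Nh\rho^{-1-\alpha})=o(1)m$ to $\sigma^w_{zz}$, and only in the wake region, where $\eta\geq c_0$. Second, outside the wake region all the integrals reduce to tail integrals. These retain the factor $\eta$, because $\int_t^1(\eta_0+|\eta_0'|)\le2\eta_0(t)$ for $0\le t\le1$.

On the plane $z=0$, the strain $Ev$ is diagonal, with $E_{\rho\rho}=V'$ and $E_{\theta\theta}=V/\rho$. Write $a\odot b=\frac12(a\otimes b+b\otimes a)$. By (5.8) and the choice of $\rho_*$,
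$$|Eu-Ev(\rho,0)-s\,e_\rho\odot e_z|\le C_0\delta\rho^{-1-\alpha}\quad\text{on }\Sigma .$$
The main term in the dissipation is
$$\sigma^w_{\rho\rho}V'+\sigma^w_{\theta\theta}\frac V\rho=\frac w\rho(J'-\rho VI)=\frac w\rho P'(1+o(1))\ge c_0\delta^{-1}\eta m\rho^{-1-\alpha}.$$
On the support of $s$, we have $\nu\rho^{-1-\alpha}\asymp m$ and $\eta\ge c_0$. So (6.2) gives
$$\sigma^w:Eu\ge(c_0\delta^{-1}-C_0)\,\eta m\rho^{-1-\alpha}+\nu s^2-C_0m|s| .$$
By Young's inequality, the last term is at most $\frac12\nu s^2+C_0\eta m\rho^{-1-\alpha}$ in size. Fixing $\delta$ small proves (6.1). ∎

*Proof of Theorem 1.* Put
$$\mathsf e=r^{-1-\alpha}+|s|,\qquad\mathcal G=\mathcal S\cup\bigcup_{k\ge0}K_k,$$
$$\sigma_1=\sigma^w+\sum_{k\ge0}\big(\tau_k+C_1q^{-k(1+\alpha)}T_k\big).$$
The supports in the sum have bounded overlap. By (5.11), $u\cdot\nabla u+\nabla p=\operatorname{div}\sigma_1$.

Outside $\mathcal S$ we have $s=0$. By (4.1), (5.8) and (5.9), we can fix $C_1$, independently of $M$ and $L$, so that
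$$\big(\tau_k+C_1q^{-k(1+\alpha)}T_k\big):Eu\ge r^{-2-2\alpha}\mathbf 1_{K_k}\quad\text{outside }\mathcal S.$$
In $\mathcal S$, the sum contributes at least $-C\mathsf e^2$ to $\sigma_1:Eu$. There (6.1) and (5.2) give $\sigma^w:Eu\ge cM\mathsf e^2$. Fix $M$ large, and then $L$ large. We obtain
$$\sigma_1:Eu\ge c\,\mathsf e^2\mathbf 1_{\mathcal G}\quad\text{on }\mathbb R^3. \tag{6.3}$$

Next we add a small constant viscosity. The field $\Delta u=-\operatorname{curl}\omega$ is supported in the cores and the wake region. On each $\mathcal D_k$ it has zero total force. It also has zero axial torque, since $\int_{\mathcal D_k}\omega_z\,dx=0$. So Proposition 4.1(b) applies to it there.

In the wake region, $\Delta u$ is the divergence of the stress with
$$\tau'_{\rho z}=s,\qquad\tau'_{zz}=2\int_z^\infty\rho^{-1}(\rho s)_\rho\,dz',$$
and all other components zero. Altogether $\Delta u=\operatorname{div}\tau'$ for a smooth stress with $|\tau'|\le C\mathsf e\mathbf 1_{\mathcal G}$. Put
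$$\sigma=\sigma_1+\mu_0(2Eu-\tau').$$
Then $\operatorname{div}\sigma=\operatorname{div}\sigma_1$. For small $\mu_0>0$, (6.3) gives $\sigma:Eu\ge2\mu_0|Eu|^2$.

Outside the closed set $\mathcal W=\Sigma\cup\bigcup_k(K_k\cup\operatorname{supp}T_k)$ we have $\sigma=2\mu_0Eu$. On $\mathcal W$ we have $|\sigma|\le C\mathsf e$ and $|Eu|\ge c\,\mathsf e$. The last bound follows from (5.8), together with $v^\flat_\rho\ge c\rho^{-\alpha}$ on $\Sigma$ and (4.1) elsewhere. Thus, everywhere,
$$u\cdot\nabla u+\nabla p=\operatorname{div}\sigma,\qquad\sigma:Eu\ge2\mu_0|Eu|^2,\qquad|\sigma|\le C|Eu|. \tag{6.4}$$

Where $E=Eu\ne0$, define
$$\mathbb AX=2\mu_0\Big(X-\frac{E:X}{|E|^2}E\Big)+\frac{\sigma:X}{\sigma:E}\,\sigma .$$
Where $E=0$, put $\mathbb A=2\mu_0\,\mathrm{Id}$. Then $\mathbb A=2\mu_0\,\mathrm{Id}$ outside $\mathcal W$, and $E\neq0$ on $\mathcal W$. So $\mathbb A$ is smooth.

The tensor $\mathbb A$ is self-adjoint and positive definite, and $\mathbb AEu=\sigma$. It is a continuous function of $(E,\sigma)/|E|$. By (6.4), this pair ranges in a compact subset of $\{\sigma:E>0\}$. This proves (1.2). ∎

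*Proof of Corollary 3.* Let $D_0=\int\sigma:Eu>0$. For $\lambda\ne0$, the pair $(\lambda u,\lambda^2p)$ solves the constant-viscosity equations with $\mathbb F=\lambda^2\sigma-\lambda\nabla u$. Moreover,
$$\langle\operatorname{div}\mathbb F,\lambda u\rangle=\lambda^2\|\nabla u\|_2^2-\lambda^3D_0.$$
Take $\lambda=(1-\kappa)\|\nabla u\|_2^2/D_0$. ∎

## 7. Scalar viscosity

Milton and Cherkaev [17] showed how to realize anisotropic elastic laws by laminates. We need an incompressible version for a single strain–stress pair, which we prove directly.

Let $\mathbb S$ be the space of trace-free symmetric matrices. For a unit vector $n$, let $Y_n=\{a\odot n:a\perp n\}$. Let $\pi_n$ be the orthogonal projection of $\mathbb S$ onto $Y_n$. Then $Y_n^\perp=\{\tau:\tau n\parallel n\}$, and the average of $\pi_n$ over the sphere is $\frac25\mathrm{Id}$. Also
$$X:\pi_nE=\tfrac12\nabla_{S^2}(n\cdot Xn)\cdot\nabla_{S^2}(n\cdot En). \tag{7.1}$$

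Call a segment in $\mathbb S\times\mathbb S$ *admissible* if its direction lies in some $Y_n\times Y_n^\perp$. Put
$$\mathcal K_\Lambda=\{(E,2\mu E):\ \Lambda^{-1}<|E|<\Lambda,\ \ \Lambda^{-1}<\mu<\Lambda\}.$$
Let $\mathcal H_\Lambda$ be the smallest set containing $\mathcal K_\Lambda$ that contains every admissible segment whose endpoints it contains. Let $\mathcal H=\bigcup_\Lambda\mathcal H_\Lambda$.

**Lemma 7.1.** *Each $\mathcal H_\Lambda$ is open, and $\mathcal H\supset\{(E,\sigma):\sigma:E>0\}$.*

*Proof.* Every $\tau\in\mathbb S$ has an eigenvector, so every direction $(0,\tau)$ is admissible. Hence the slices of $\mathcal H_\Lambda$ at fixed $E$ are convex.

For $0\le t<1$, take the two points with strains $E\mp t\pi_nE$ and viscosities $\mu(1\pm t)$. They are joined by an admissible segment with midpoint
$$\big(E,\ 2\mu(E-t^2\pi_nE)\big). \tag{7.2}$$

*Openness.* Fix $(E,2\mu E)\in\mathcal K_\Lambda$. Consider the stresses in (7.2) with $t$ small, viscosity close to $\mu$, and $n$ arbitrary. We claim that $2\mu E$ is interior to their convex hull.

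Otherwise there is $X\ne0$ with $X:E=0$ and $X:\pi_nE\le0$ for all $n$. Averaging over $n$ shows that $X:\pi_nE=0$ for all $n$. By (7.1), $n\cdot Xn$ is constant along the gradient flow of $n\cdot En$. One extreme eigenvalue of $E$ is simple, and almost every flow line tends to one of its two unit eigenvectors in one time direction. So $n\cdot Xn$ is constant, and $X=0$. This contradiction proves the claim.

Finitely many of these stresses already surround $2\mu E$, and this persists when $E$ varies slightly. Thus the interior of $\mathcal H_\Lambda$ contains $\mathcal K_\Lambda$. The interior is closed under taking admissible segments, so it equals $\mathcal H_\Lambda$.

Note also that $\mathcal H$ is invariant under separate positive scalings of $E$ and $\sigma$.

*Simple shears.* Let $E_1=a\odot n$, where $a,b,n$ are orthonormal. The slice of $\mathcal H$ at $E_1$ is an open convex cone containing $E_1$. Take $n'=a\cos\phi+b\sin\phi$, and let $t\uparrow1$ in (7.2). The closure of the slice contains
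$$E_1-\pi_{n'}E_1=\sin\phi\,(a\sin\phi-b\cos\phi)\odot n .$$
So the slice contains every $a'\odot n$ with $a'\perp n$ and $a'\cdot a>0$. In other words, $(E_1,\pi_n\sigma)\in\mathcal H$ whenever $E_1\in Y_n$ and $\sigma:E_1>0$.

*Adding a shear.* Suppose also that $(E,\sigma)\in\mathcal H$. Then
$$(E+E_1,\sigma)=t\,\big(E+t^{-1}E_1,\ \pi_n\sigma\big)+(1-t)\big(E,\ \sigma+\tfrac t{1-t}(\sigma-\pi_n\sigma)\big).$$
This segment is admissible. For small $t>0$, its endpoints lie in $\mathcal H$ by openness and scaling. So $(E+E_1,\sigma)\in\mathcal H$.

*Conclusion.* Fix $\sigma\ne0$. Let $\mathcal C$ be the convex cone generated by the matrices $E_1\in\bigcup_nY_n$ with $\sigma:E_1>0$.

Suppose $X\in\mathbb S$ pairs nonnegatively with $\mathcal C$. Then $\pi_nX$ is a nonnegative multiple of $\pi_n\sigma$ whenever the latter is nonzero. So $n\cdot Xn$ is constant on each regular level curve of $n\cdot\sigma n$. Such a curve spans a nondegenerate quadratic cone, which determines its equation up to a factor. Since both matrices are trace-free, $X$ is a nonnegative multiple of $\sigma$.

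By duality, $\mathcal C$ contains the open half-space $\{E:\sigma:E>0\}$. Given $E$ in this half-space, we have $E-\epsilon\sigma\in\mathcal C$ for small $\epsilon>0$. Start from $(\epsilon\sigma,\sigma)\in\mathcal H$ and add finitely many shears. ∎

*Proof of Theorem 2.* We use the Baire category form of convex integration, as in [18]. Take $(u,\sigma)$ from (6.4), and absorb the trace of $\sigma$ into the pressure.

Decompose the open set $\{Eu\ne0\}$ into a locally finite family of small cubes $\mathcal Q$. Choose them so that on each cube $|Eu|$ is within a factor two of a constant $e_{\mathcal Q}$. By (6.4), Lemma 7.1 and compactness, there is a single $\Lambda$ with $(Eu,\sigma)\in e_{\mathcal Q}\mathcal H_\Lambda$ on every $\overline{\mathcal Q}$.

A *subsolution* on $\mathcal Q$ is a smooth pair $(u',\sigma')$ such that:

- it equals $(u,\sigma)$ near $\partial\mathcal Q$;
- $(Eu',\sigma')\in e_{\mathcal Q}\mathcal H_\Lambda$, so in particular $\operatorname{div}u'=0$;
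- for every smooth divergence-free field $\varphi$,
$$\int_{\mathcal Q}(\sigma'-u'\otimes u'-\sigma+u\otimes u):\nabla\varphi=0. \tag{7.3}$$

Let $(a\odot n,\tau)$ be an admissible direction. Choose a constant $\mathsf M$ with $\mathsf M_n=\tau-(n\cdot\tau n)\mathrm{Id}$. For a cutoff $\chi_0$ and a smooth periodic $\Theta$, put $\Theta_j=j^{-2}\chi_0\,\Theta(jn\cdot x)$. Replace $u'$ by
$$u''=u'+\operatorname{curl}(\Theta_j\,a\times n),$$
and add to $\sigma'$ the trace-free part of
$$\operatorname{inc}(\Theta_j\mathsf M)+u''\otimes u''-u'\otimes u'.$$
This preserves (7.3). It changes $(Eu',\sigma')$ by
$$\chi_0\,\Theta''(jn\cdot x)\,(a\odot n,\tau)+O(1/j),$$
which tends weakly to zero. We can make $\Theta''$ take two prescribed values of opposite sign outside a set of arbitrarily small measure, and stay between them elsewhere.

Every point of $\mathcal H_\Lambda$ splits into points of $\mathcal K_\Lambda$ along finitely many admissible segments. These segments lie in the open set $\mathcal H_\Lambda$. Subdivide $\mathcal Q$ until a given subsolution is nearly constant on each piece, and apply the perturbation to each splitting in turn. This shows that every subsolution is a weak limit of subsolutions with
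$$\int_{\mathcal Q}\operatorname{dist}\big((Eu',\sigma'),\,e_{\mathcal Q}\mathcal K_\Lambda\big)\to0. \tag{7.4}$$

Let $\mathcal X$ be the weak $L^2$ closure of the set of pairs $(Eu',\sigma')$. It is a compact metrizable space. The identity map from $\mathcal X$ to strong $L^2$ is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem it has a point of continuity. A diagonal sequence satisfying (7.4) converges strongly to this point.

The limit $(u',\sigma')$ satisfies (7.3). Almost everywhere it satisfies $\sigma'=2\mu Eu'$ with $\Lambda^{-1}\le\mu\le\Lambda$, and $|Eu'|\le\Lambda e_{\mathcal Q}$. By the Korn and Morrey inequalities, $u'-u\in W^{1,4}_0(\mathcal Q)$, and
$$\|\nabla(u'-u)\|_{L^2(\mathcal Q)}\le C\|Eu\|_{L^2(\mathcal Q)},\qquad|u'-u|\le Ce_{\mathcal Q}\operatorname{diam}\mathcal Q .$$

Do this on every cube. On $\{Eu=0\}$, keep $u'=u$ and set $\mu=1$. The corrections are summable in $\dot H^1$, and (7.3) shows that $u'$ solves the equation against divergence-free test fields. De Rham's theorem gives a pressure in $L^2_{\rm loc}$.

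Finally, suppose all cubes have diameter at most $\epsilon$. Then
$$|u'-u|\le C\epsilon|Eu|\le C\epsilon(1+r)^{-\alpha}.$$
So $u'$ is continuous and has the stated decay. It is nonzero for small $\epsilon$. ∎
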